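\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A short proof of the central limit theorem for linear eigenvalue statistics of Wigner and sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shcherbina's central limit theorem for linear eigenvalue statistics of Wigner and sample
covariance matrices. The test functions have $3/2+\varepsilon$ derivatives in $L_2$, and the entries satisfy a
Lindeberg condition for the fourth moments. The proof works with the logarithm of the characteristic polynomial.
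The variance bound comes from an elementary inequality for the argument of a Schur complement. The Gaussian limit is
obtained by growing the matrix one step at a time while the spectral parameter moves along a straight line. This turns
the logarithm, up to a negligible error, into a sum of martingale differences whose covariance is an elementary integral.
\end{abstract}

\section{Introduction}\label{s:1}

A real Wigner matrix is a symmetric $n\times n$ matrix $M=n^{-1/2}\{w_{jk}\}_{j,k=1}^n$ in which the variables
$w_{jk}$, $j\le k$, are independent and
\begin{equation}\label{momW}
\E\{w_{jk}\}=0,\qquad \E\{w_{jj}^2\}=w_2,\qquad \E\{w_{jk}^2\}=1,\quad \E\{w_{jk}^4\}=w_4\quad(j\ne k).
\end{equation}
A sample covariance matrix is $M=n^{-1}XX^T$, where $X$ is a real $n\times m$ matrix with independent entries and
\begin{equation}\label{momX}
\E\{X_{jk}\}=0,\qquad \E\{X_{jk}^2\}=1,\qquad \E\{X_{jk}^4\}=w_4.
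\end{equation}
In both models the laws of the entries may depend on $j$, $k$ and $n$. We put $\kappa_4=w_4-3$, and write
$\xi^\circ=\xi-\E\{\xi\}$ for any random variable $\xi$. The linear eigenvalue statistic with test function $\varphi$ is
$\mathcal N_n[\varphi]=\Tr\varphi(M)$. Its leading order is given by the laws of Wigner \cite{W,Pa} and of Marchenko and
Pastur \cite{MP}.

The fluctuations $\mathcal N_n^\circ[\varphi]$ are of order one and asymptotically Gaussian. This has been proved by
resolvent methods \cite{KKP}, by moments \cite{AZ}, by martingales \cite{BS,BY}, and by interpolation with Gaussian
matrices \cite{LP}; see also \cite{BX}. Shcherbina \cite{Sh} obtained the central limit theorem (CLT) for entries with
$4+\varepsilon$ moments and test functions in $\mathcal H_{3/2+\varepsilon}$, where $\mathcal H_\sigma$ is the Sobolev
space with the norm
\[
\|f\|_\sigma^2=\int(1+2|s|)^{2\sigma}|\widehat f(s)|^2ds,\qquad \widehat f(s)=\int e^{isx}f(x)dx .
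\]
Rougher test functions are treated in \cite{SW,LS}, under much stronger assumptions on the entries and by much longer
arguments. For Gaussian entries and polynomial test functions there are short proofs, for instance \cite{Tr,GM}.

Our purpose is a simple proof of the two theorems of \cite{Sh}. For Wigner matrices we assume that, for every $\tau>0$,
\begin{equation}\label{LinW}
\Lambda_n(\tau):=\frac1{n^2}\sum_{j<k}\E\{w_{jk}^4\one_{|w_{jk}|>\tau\sqrt n}\}
+\frac1n\sum_j\E\{w_{jj}^2\one_{|w_{jj}|>\tau\sqrt n}\}\to0 .
\end{equation}

\begin{theorem}\label{t:1}
Let $M$ be a Wigner matrix satisfying (\ref{momW}) and (\ref{LinW}). Let $\varphi$ be a real $C^1$ function with
$\varphi'\in\mathcal H_\sigma$ for some $\sigma>1/2$. Then the law of $\mathcal N_n^\circ[\varphi]$ tends to the centered
normal law with variance
\begin{align}\label{V}
V[\varphi]={}&\frac1{2\pi^2}\int_{-2}^2\!\int_{-2}^2\Big(\frac{\varphi(\lambda)-\varphi(\mu)}{\lambda-\mu}\Big)^2
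\frac{(4-\lambda\mu)\,d\lambda\,d\mu}{\sqrt{4-\lambda^2}\sqrt{4-\mu^2}}\\
&+\frac{\kappa_4}{2\pi^2}\Big(\int_{-2}^2\frac{\varphi(\mu)(2-\mu^2)}{\sqrt{4-\mu^2}}d\mu\Big)^2
+\frac{w_2-2}{4\pi^2}\Big(\int_{-2}^2\frac{\varphi(\mu)\mu}{\sqrt{4-\mu^2}}d\mu\Big)^2.\notag
\end{align}
\end{theorem}

Every $\varphi\in\mathcal H_{3/2+\varepsilon}$ is admissible. The first sum in (\ref{LinW}) tends to zero if the
off-diagonal entries have bounded moments of order $4+\varepsilon$. The second is the classical Lindeberg sum for
$\Tr M$, and tends to zero if the diagonal entries have bounded fourth moments. Condition (\ref{LinW}) also follows from
the Lindeberg condition in the remark after Theorem 1 of \cite{Sh}. Thus both versions of that theorem are covered.

The proof rests on two propositions. Let $M_k$ be the upper left $k\times k$ corner of $M$, and for $\Im z>0$ put
\[
L_k(z)=\Tr\log(z-M_k),
\]
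with the principal branch of the logarithm. The first proposition supplies all the variance bounds that we need.

\begin{proposition}\label{p:1}
Assume (\ref{momW}). For all $k\le n$, $y>0$ and $\sigma>1/2$,
\begin{gather}
\int\Var\{\Im L_k(x+iy)\}\,dx\le C/y,\label{b1}\\
\Var\{\Tr\varphi(M_k)\}\le C_\sigma\|\varphi'\|_\sigma^2 ,\label{b2}
\end{gather}
where $\varphi$ may be complex valued and the constants depend only on $w_2,w_4,\sigma$.
\end{proposition}

The second identifies the fluctuating part of $L_n$. Every $z$ with $\Im z>0$ can be written as $z=u+1/u$ with
$|u|>1$, $\Im u>0$. Put
\begin{equation}\label{path}
t_k=k/n,\qquad z_k=u+t_k/u,\qquad G_k=(z_k-M_k)^{-1},\qquad 0\le k\le n.
\end{equation}
Then $z_n=z$ and $\Im z_k\ge\Im z$. For $0\le k<n$ define the martingale differences
\begin{equation}\label{xi}
\xi_k=\xi_k(u)=\frac{w_{k+1,k+1}}{\sqrt n}+\frac1n\sum_{i,j\le k}(G_k)_{ij}\big(w_{i,k+1}w_{j,k+1}-\delta_{ij}\big).
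\end{equation}

\begin{proposition}\label{p:2}
Assume (\ref{momW}) and (\ref{LinW}), and put $S_n(u)=-u^{-1}\sum_{k<n}\xi_k(u)$. Then
\[
\E\big\{|L_n^\circ(u+1/u)-S_n(u)|\big\}\to0 .
\]
\end{proposition}

The reason is a cancellation. Adding a row and a column changes $L_k$ by the logarithm of a Schur complement, which
involves the random quantity $n^{-1}\Tr G_k$. Moving from $z_k$ to $z_{k+1}$ produces the same quantity with the opposite
sign, and only $\xi_k$ is left.

The martingale proofs \cite{BS,BY} condition the resolvent of the whole matrix, and must then find the limit of
traces of products of conditional expectations of resolvents. Here the conditional covariances involve just two
resolvents of one matrix, and the resolvent identity evaluates them. In comparison with \cite{Sh}, we need no truncated
matrix, no fourth moment bound for traces of resolvents, and no differential equation for the characteristic function.
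We use no earlier result on random matrices, not even the semicircle law.

Several ingredients are borrowed. The bound (\ref{b2}) for $\varphi\in\mathcal H_{1+\sigma}$, the idea of estimating the
effect of deleting one row, and the final approximation by Poisson kernels are from \cite{Sh}. So is the integration in
$y$ that leads from (\ref{b1}) to (\ref{b2}), an idea which \cite{Sh} attributes to Johansson \cite{Jo}. Growing a matrix
step by step and solving the resulting first order equation along characteristics goes back to \cite{MP}.
Characteristics have been used for matrix-valued dynamics in \cite{HL,vSW}, and in \cite{LS} they are applied to
$\Tr\log(M-z)$ under Dyson Brownian motion. Writing a log-determinant as a sum of logarithms of quadratic forms is
Girko's method \cite{Gi}. The joint fluctuations of the corners $M_k$ were found by Borodin \cite{Bo}, using moments.
What we add is the estimate (\ref{b1}) and the use of characteristics for the nested corners in Proposition \ref{p:2}.

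The same argument applies to sample covariance matrices. Here we assume that, for every $\tau>0$,
\begin{equation}\label{LinX}
n^{-2}\sum_{j,k}\E\{X_{jk}^4\one_{|X_{jk}|>\tau\sqrt n}\}\to0,
\end{equation}
which again follows from bounded moments of order $4+\varepsilon$.

\begin{theorem}\label{t:2}
Let $M=n^{-1}XX^T$ satisfy (\ref{momX}) and (\ref{LinX}), let $m/n\to c\in(0,\infty)$, and let $\varphi$ be as in Theorem
\ref{t:1}. Put $a_\pm=(1\pm\sqrt c)^2$ and $R(\lambda)=\sqrt{4c-(\lambda-1-c)^2}$. Then the law of
$\mathcal N_n^\circ[\varphi]$ tends to the centered normal law with variance
\begin{align}\label{VSC}
V_{SC}[\varphi]={}&\frac1{2\pi^2}\int_{a_-}^{a_+}\!\int_{a_-}^{a_+}
\Big(\frac{\varphi(\lambda)-\varphi(\mu)}{\lambda-\mu}\Big)^2
\frac{4c-(\lambda-1-c)(\mu-1-c)}{R(\lambda)R(\mu)}d\lambda\,d\mu\\
&+\frac{\kappa_4}{4c\pi^2}\Big(\int_{a_-}^{a_+}\varphi(\mu)\frac{\mu-1-c}{R(\mu)}d\mu\Big)^2.\notag
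\end{align}
\end{theorem}

\section{Proofs}\label{s:2}

We use three textbook facts from probability theory.
\begin{itemize}
\item[(a)] \emph{Efron--Stein inequality} \cite[Theorem 3.1]{BLM}. If $F$ is a square integrable function of independent
random vectors $b_1,\dots,b_k$, and $F_j$ is a function of the vectors other than $b_j$, then
$\Var\{F\}\le\sum_j\E\{|F-F_j|^2\}$.
\item[(b)] \emph{Burkholder's inequality} \cite[Theorem 2.10]{HH}, combined with Minkowski's. Martingale differences $d_j$
satisfy $\|\sum d_j\|_{L^4}^2\le C\sum\|d_j\|_{L^4}^2$.
\item[(c)] \emph{Martingale CLT} \cite[Corollary 3.1 and Theorem 2.23, applied to linear combinations]{HH}. Let
$\eta_k\in\mathbb R^d$ be an array of square integrable martingale differences, with $\eta_k$ measurable with respect to
$\F_{k+1}$ and $\E\{\eta_k|\F_k\}=0$. Suppose that $\sum\E\{\eta_k\eta_k^T|\F_k\}$ tends in probability to a nonrandom
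matrix $\Sigma$, and that $\sum\E\{|\eta_k|^2\one_{|\eta_k|>\delta}\}\to0$ for all $\delta>0$. Then $\sum\eta_k$ tends in
law to $N(0,\Sigma)$, and $\sum\eta_k\eta_k^T\to\Sigma$ in probability.
\end{itemize}

We also need two standard computations. First, let $H$ be real symmetric, $z=x+iy$, $y>0$, and $G=(z-H)^{-1}$. Let
$H^{(j)}$ be $H$ without its $j$th row and column, $G^{(j)}=(z-H^{(j)})^{-1}$, and let $h$ be the $j$th column of $H$
without $H_{jj}$. The Schur complement $A=z-H_{jj}-h^TG^{(j)}h$ has $\Im A=y(1+|G^{(j)}h|^2)\ge y$, and
\begin{equation}\label{Schur}
G_{jj}=\frac1A,\qquad \Tr\log(z-H)-\Tr\log(z-H^{(j)})=\log A,\qquad |\Tr G-\Tr G^{(j)}|\le\frac1y .
\end{equation}
The branches in the second formula agree because both sides are analytic and equal $\log z+o(1)$ as $z\to i\infty$. The
third formula follows by differentiating the second, since $|dA/dz|\le\Im A/y$.

Second, let $w$ be a vector of independent centered variables with variance $1$ and fourth moment $w_4$. For a nonrandom
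complex matrix $B=B^T$ put $Q(B)=w^TBw-\Tr B$. Expanding the product gives
\begin{equation}\label{Q}
\E\{Q(B)Q(B')\}=2\Tr BB'+\kappa_4\sum_iB_{ii}B'_{ii},\qquad \E\{|Q(B)|^2\}\le C\,\Tr BB^* .
\end{equation}

For $H=M_k$ the Schur complement is $A=a-\xi$, where
\begin{equation}\label{a}
a=z-n^{-1}\Tr G^{(j)},\qquad \xi=n^{-1/2}w_{jj}+n^{-1}Q(G^{(j)}),
\end{equation}
and $Q$ is formed with $w=(w_{ij})_{i\le k,\,i\ne j}$. If $\E_j$ is the expectation conditional on $H^{(j)}$, then
$\E_j\{\xi\}=0$ and
\begin{equation}\label{Ward}
\E_j\{|\xi|^2\}\le\frac Cn\Big(1+\frac1n\Tr G^{(j)}G^{(j)*}\Big)=\frac{C\,\Im a}{ny}.
\end{equation}

\medskip
\textit{Proof of Proposition \ref{p:1}.}
If $A,a\ne0$ have arguments in $[0,\pi]$, then
\begin{equation}\label{angle}
|\arg A-\arg a|\le\pi|A-a|/|a| .
\end{equation}
Indeed, let $\theta$ be the left side. Then $|A-a|\ge|a|\sin\theta$ if $\theta\le\pi/2$, and $|A-a|\ge|a|$ otherwise.

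Write $a_j,A_j$ for the quantities $a,A$ above. Apply (a) with
\[
b_j=(w_{ij})_{i\le j},\qquad F=\Im L_k(z),\qquad F_j=\Im\Tr\log(z-M_k^{(j)})+\arg a_j .
\]
By (\ref{Schur}), $F-F_j=\arg A_j-\arg a_j$. Hence (\ref{angle}) and (\ref{Ward}) give
\[
\Var\{\Im L_k(z)\}\le\frac C{ny}\sum_{j\le k}\E\Big\{\frac{\Im a_j}{|a_j|^2}\Big\}
=\frac C{ny}\sum_{j\le k}\E\Big\{-\Im\frac1{a_j(z)}\Big\}.
\]
The rational function $1/a_j$ has real coefficients and only real poles. It is bounded at infinity, where the coefficient
of $1/z$ is $1$, so its residues sum to $1$. Partial fractions therefore give
$-\int\Im\big(1/a_j(x+iy)\big)dx=\pi$, which proves (\ref{b1}).

Now let $N(x)$ be the number of eigenvalues of $M_k$ exceeding $x$, and $D=N^\circ$. The function $D$ is bounded, and
almost surely integrable because $\E\{\Tr|M_k|\}<\infty$. If $\varphi'$ is bounded, as it is when
$\varphi'\in\mathcal H_\sigma$, Fubini's theorem gives
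\begin{equation}\label{D}
(\Tr\varphi(M_k))^\circ=\int\varphi'(\lambda)D(\lambda)d\lambda .
\end{equation}
Let $P_y(x)=y/(\pi(x^2+y^2))$ be the Poisson kernel. The function $\lambda\mapsto\Im\log(x+iy-\lambda)$ has derivative
$\pi P_y(x-\lambda)$, so $\Im L_k^\circ(x+iy)=\pi(P_y*D)(x)$. By Plancherel's theorem, (\ref{b1}) becomes
\[
\E\Big\{\int e^{-2y|s|}|\widehat D(s)|^2ds\Big\}\le C/y .
\]
Multiply by $e^{-y}y^{2\sigma-1}$ and integrate over $y>0$. We obtain
$\Gamma(2\sigma)\E\{\|D\|_{-\sigma}^2\}\le C\,\Gamma(2\sigma-1)$. Together with (\ref{D}) and the Schwarz inequality, this
proves (\ref{b2}). $\square$

\medskip
From now on $u$ is fixed, and constants may depend on $u$ but not on $n$, $k$ or the matrix indices. The symbol $O_2(r)$
denotes a random variable whose $L^2$ norm is at most $Cr$. We use the notation (\ref{path}) and put
$g_k=n^{-1}\Tr G_k$. Note that $\|G_k\|\le C$.

\begin{lemma}\label{l:1}
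We have $g_k=t_k/u+O_2(n^{-1})$ and $(G_k)_{ii}=1/u+O_2(n^{-1/2})$.
\end{lemma}

\textit{Proof.} Put $\gamma=\E\{g_k\}$ and $\beta=z_k-\gamma$. By (\ref{b2}), $g_k=\gamma+O_2(n^{-1})$. Hence
(\ref{Schur}), (\ref{a}) and (\ref{Ward}) show that $A=1/(G_k)_{ii}$ satisfies
\begin{equation}\label{Abeta}
A=\beta-\xi+O_2(n^{-1}),\qquad \E\{\xi\}=0,\qquad \xi=O_2(n^{-1/2}).
\end{equation}
Both $A$ and $\beta$ have imaginary part at least $\Im z_k$. From the identity
$A^{-1}=\beta^{-1}-(A-\beta)\beta^{-2}+(A-\beta)^2\beta^{-2}A^{-1}$ we get
\begin{equation}\label{Gii}
(G_k)_{ii}=\beta^{-1}+O_2(n^{-1/2}),\qquad \E\{(G_k)_{ii}\}=\beta^{-1}+O(n^{-1}).
\end{equation}
Summing the second relation over $i\le k$ yields
\[
O(n^{-1})=\gamma\beta-t_k=(\gamma-t_k/u)(u-\gamma).
\]
Since $\Im(u-\gamma)\ge\Im u$, it follows that $\gamma=t_k/u+O(n^{-1})$ and $\beta=u+O(n^{-1})$. $\square$

\medskip
We extend (\ref{path}), (\ref{xi}) and $S_n$ to $\Im u<0$ by complex conjugation.

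\begin{lemma}\label{l:2}
The finite dimensional distributions of $S_n(u)$ tend to those of a centered Gaussian family $S(u)$ with
$S(\bar u)=\overline{S(u)}$ and
\begin{equation}\label{K}
\E\{S(u)S(u')\}=-2\log(1-q)+(w_2-2)q+\frac{\kappa_4}2q^2,\qquad q=\frac1{uu'} .
\end{equation}
Moreover, in probability, $\max_k|\xi_k|$ tends to zero and $\sum_k\xi_k^2$ tends to a constant.
\end{lemma}

\textit{Proof.} We check the two hypotheses of (c) for the real and imaginary parts of $\xi_k(u)$ at finitely many
points $u$, with $\F_k$ generated by $M_k$. Primes mark quantities associated with $u'$. By (\ref{Q}),
\[
n\E\{\xi_k\xi_k'|\F_k\}=w_2+\frac2n\Tr G_kG_k'+\frac{\kappa_4}n\sum_{i\le k}(G_k)_{ii}(G_k')_{ii}.
\]
By Lemma \ref{l:1}, the last term is $\kappa_4t_kq+O_2(n^{-1/2})$. If $u'\ne u$, then $z_k-z_k'=(u-u')(1-t_kq)$ is bounded
away from zero, and the resolvent identity gives
\begin{equation}\label{GG}
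\frac1n\Tr G_kG_k'=-\frac{g_k-g_k'}{z_k-z_k'}=\frac{t_kq}{1-t_kq}+O_2(n^{-1}).
\end{equation}
The left side and $t_kq/(1-t_kq)$ are Lipschitz in $u'$ near $u$, with a nonrandom constant independent of $n$ and $k$.
So their difference tends to zero in $L^2$, uniformly in $k$, also for $u'=u$. Thus, in probability,
\[
q\sum_{k<n}\E\{\xi_k\xi_k'|\F_k\}\to\int_0^1\Big(w_2q+\frac{2tq^2}{1-tq}+\kappa_4tq^2\Big)dt,
\]
and this integral is the right side of (\ref{K}).

For the Lindeberg condition, fix $\tau\in(0,1)$, abbreviate $w_i=w_{i,k+1}$, and write $\xi_k=\xi_k^<+\xi_k^>$, where
\[
\xi_k^>=n^{-1/2}w_{k+1}\one_{|w_{k+1}|>\tau\sqrt n}
+n^{-1}\sum_{i\le k}(G_k)_{ii}\big(w_i^2\one_{|w_i|>\tau\sqrt n}\big)^\circ .
\]
Then $\sum_k\E\{|\xi_k^>|^2\}\le C\Lambda_n(\tau)$. The remainder $\xi_k^<$ consists of the same two terms with the
complementary indicators, and of the off-diagonal sum $2n^{-1}\sum_{j\le k}w_j\sum_{i<j}(G_k)_{ij}w_i$. We bound their
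fourth moments conditionally on $\F_k$. For the first term the bound is $w_2\tau^2/n$. The second is a sum of independent
centered variables and gives $C(n^{-2}+\tau^4/n)$. For the third, (b) applied to the sum over $j$ and then to the sum over
$i$ gives $Cn^{-4}(\Tr G_kG_k^*)^2\le Cn^{-2}$. Therefore
\[
\sum_k\E\{|\xi_k|^2\one_{|\xi_k|>2\delta}\}\le4\sum_k\E\{\delta^{-2}|\xi_k^<|^4+|\xi_k^>|^2\}
\le C\delta^{-2}(n^{-1}+\tau^2)+C\Lambda_n(\tau).
\]
Letting $n\to\infty$ and then $\tau\to0$, we see that the left side tends to zero. In particular $\max_k|\xi_k|\to0$ in
probability. The other assertions follow from (c). $\square$

\medskip
\textit{Proof of Proposition \ref{p:2}.}
Put $\varepsilon_k=g_k-t_k/u$ and $\delta_k=\xi_k+\varepsilon_k$. We pass from $L_k(z_k)$ to $L_{k+1}(z_{k+1})$ by first
enlarging the matrix and then moving the spectral parameter. By (\ref{Schur}), and by Taylor's formula with
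$z_{k+1}-z_k=1/(nu)$,
\begin{align}
L_{k+1}(z_k)-L_k(z_k)&=\log(z_k-g_k-\xi_k)=\log(u-\delta_k),\label{step1}\\
L_{k+1}(z_{k+1})-L_{k+1}(z_k)&=g_{k+1}/u+\Tr h_k(M_{k+1}),\label{step2}
\end{align}
where $h_k(\lambda)=\int_{z_k}^{z_{k+1}}(\zeta-z_k)(\zeta-\lambda)^{-2}d\zeta$. Since $\|h_k'\|_1\le Cn^{-2}$, the bound
(\ref{b2}) gives $(\Tr h_k(M_{k+1}))^\circ=O_2(n^{-2})$.

We have $\sum\E\{|\xi_k|^2\}\le C$ by (\ref{Ward}), and $\sum\E\{|\varepsilon_k|^2\}\le C/n$ by Lemma \ref{l:1}. So Lemma
\ref{l:2} implies that, in probability, $\max|\delta_k|\to0$, $\sum|\delta_k|^3\to0$, and $\sum\delta_k^2$ tends to a
constant. On the event $\max|\delta_k|\le\Im u/2$, whose probability tends to one,
\[
\log(u-\delta_k)=\log u-\frac{\xi_k+\varepsilon_k}u-\frac{\delta_k^2}{2u^2}+O(|\delta_k|^3).
\]
Add (\ref{step1}) and (\ref{step2}) over $k<n$. The random part of $g_{k+1}/u$ is that of $\varepsilon_{k+1}/u$, and
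$\sum_k(\varepsilon_{k+1}-\varepsilon_k)=\varepsilon_n-\varepsilon_0=O_2(n^{-1})$. We conclude that
\[
L_n^\circ(z)-S_n(u)=e_n+r_n,
\]
where $e_n$ is nonrandom and $r_n\to0$ in probability. The left side is bounded in $L^2$, by (\ref{b2}) and the
orthogonality of the $\xi_k$. Hence $e_n$ is bounded, and so $r_n$ is bounded in $L^2$ and tends to zero in $L^1$. Since
the left side is centered, $e_n=-\E\{r_n\}\to0$ as well. $\square$

\medskip
\textit{Proof of Theorem \ref{t:1}.}
Put $f(\theta)=\varphi(2\cos\theta)$ and $T_j=\frac2\pi\int_0^\pi f(\theta)\cos j\theta\,d\theta$. Substitute
$\lambda=2\cos\theta$, $\mu=2\cos\theta'$ in (\ref{V}), and use the identity
\[
\frac{1-\cos\theta\cos\theta'}{(\cos\theta-\cos\theta')^2}
=\frac1{4\sin^2\frac{\theta-\theta'}2}+\frac1{4\sin^2\frac{\theta+\theta'}2}.
\]
The first term of (\ref{V}) becomes the Douglas integral
$(2\pi)^{-2}\iint_{[-\pi,\pi]^2}(f(\theta)-f(\theta'))^2|e^{i\theta}-e^{i\theta'}|^{-2}d\theta\,d\theta'$, which equals
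$\frac12\sum jT_j^2$ by Parseval's identity. Thus
\begin{equation}\label{Cheb}
V[\varphi]=\frac12\sum_{j\ge1}jT_j^2+\frac{w_2-2}4T_1^2+\frac{\kappa_4}2T_2^2 .
\end{equation}
Let $\ell_u(\lambda)=\log(u+u^{-1}-\lambda)$. Since $u+u^{-1}-2\cos\theta=u(1-e^{i\theta}/u)(1-e^{-i\theta}/u)$, this
function has $T_j=-2u^{-j}/j$ for $j\ge1$. Hence the complex bilinear form associated with (\ref{Cheb}) takes the value
(\ref{K}) on the pair $\ell_u,\ell_{u'}$. Proposition \ref{p:2} and Lemma \ref{l:2} now prove the theorem for every finite
real linear combination $\psi$ of the functions $\Im\ell_u=(\ell_u-\ell_{\bar u})/(2i)$.

The derivatives of these combinations include all translates of $P_1$. The translates span a dense subspace of real
$\mathcal H_\sigma$: if $\rho$ is orthogonal to all of them, then the integrable function
$(1+2|s|)^{2\sigma}e^{-|s|}\widehat\rho(s)$ has zero Fourier transform, so $\rho=0$. Choose combinations $\psi_r$ with
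$\|\psi_r'-\varphi'\|_\sigma\to0$. Then $\psi_r'\to\varphi'$ uniformly, and $V$ is unchanged by adding a constant to its
argument, so $V[\psi_r]\to V[\varphi]$. By (\ref{b2}),
\[
\big|\E\{e^{ix\mathcal N_n^\circ[\varphi]}\}-\E\{e^{ix\mathcal N_n^\circ[\psi_r]}\}\big|
\le C|x|\,\|\psi_r'-\varphi'\|_\sigma .
\]
It remains to let $n\to\infty$ and then $r\to\infty$. $\square$

\bigskip
\textit{Proof of Theorem \ref{t:2}.}
Let $X_1,\dots,X_m$ be the columns of $X$. We now put $M_k=n^{-1}\sum_{j\le k}X_jX_j^T$ for $0\le k\le m$, define $L_k$ as
before, and follow the same steps.

\smallskip
\emph{The variance bound.} For $j\le k$ let $H=M_k-n^{-1}X_jX_j^T$ and $G=(z-H)^{-1}$. The determinant formula for a rank
one perturbation gives
\begin{equation}\label{rank1}
L_k(z)-\Tr\log(z-H)=\log(a-\xi),\qquad a=1-n^{-1}\Tr G,\quad \xi=n^{-1}Q(G),
\end{equation}
where $Q$ is formed with $w=X_j$. Here $\Im a>0$, and $a-\xi=1-n^{-1}X_j^TGX_j$ has positive imaginary part unless it
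equals $1$. The branches agree because both sides vanish at infinity. By (\ref{Q}), the conditional expectation of
$|\xi|^2$ given $H$ is at most $Cn^{-2}\Tr GG^*=C\,\Im a/(ny)$, and $1/a=1+1/z+O(z^{-2})$ at infinity. So the proof of
Proposition \ref{p:1} applies with $b_j=X_j$, and gives (\ref{b1}) and (\ref{b2}) for $k\le m\le Cn$.

\smallskip
\emph{The path.} Write $z=1+c+v+c/v$ with $|v|>\sqrt c$, $\Im v>0$, and put
\[
t_k=\frac kn,\qquad z_k=1+t_k+v+\frac{t_k}v,\qquad p=\frac1{1+v},\qquad \omega=1-p .
\]
Then $\Im\omega>0$, $z_{k+1}-z_k=1/(n\omega)$ and $z_m\to z$. For large $n$ we have $\Im z_k\ge\Im z/2$ for all $k\le m$.
Define $G_k$ and $g_k$ as before. The analog of Lemma \ref{l:1} is
\begin{equation}\label{LLN2}
g_k=p+O_2(n^{-1}),\qquad (G_k)_{ii}=p+O_2(n^{-1/2}).
\end{equation}
To prove it, put $\gamma=\E\{g_k\}$, so that $g_k=\gamma+O_2(n^{-1})$. Let $w$ be the $i$th row of $(X_1,\dots,X_k)$,
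written as a column, and let $Y$ consist of the other rows. By (\ref{Schur}),
\[
1/(G_k)_{ii}=z_k-n^{-1}w^TBw,\qquad B=z_k(z_k-n^{-1}Y^TY)^{-1},\qquad \|B\|\le C.
\]
The matrices $Y^TY$ and $YY^T$ have the same nonzero eigenvalues, so
$\Tr B=z_k\Tr(z_k-M_k^{(i)})^{-1}+k-n+1$. By (\ref{Schur}) and (\ref{Q}), relation (\ref{Abeta}) therefore holds with
$\beta=z_k(1-\gamma)+1-t_k$. Since $M_k\ge0$, we have $\Im(z_k\gamma)\le0$. Hence $\Im\beta\ge\Im z_k$, and (\ref{Gii})
holds too. Averaging over $i\le n$ gives
\[
O(n^{-1})=\gamma\beta-1=(\gamma-p)(1+v-z_k\gamma).
\]
The last factor has imaginary part at least $\Im v$. Thus $\gamma$ and $\beta^{-1}$ both equal $p+O(n^{-1})$, which proves
(\ref{LLN2}).

\smallskip
\emph{The martingale.} For $k<m$ let $\xi_k=n^{-1}Q(G_k)$, formed with $w=X_{k+1}$, and let $\F_k$ be generated by
$X_1,\dots,X_k$. The Lindeberg estimate in Lemma \ref{l:2} is unchanged, except that the term with $w_{k+1}$ is absent and
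(\ref{LinX}) replaces (\ref{LinW}). Put $q=1/(vv')$. We have $z_k-z_k'=(v-v')(1-t_kq)$ and $p-p'=-(v-v')pp'$, so the main
term in (\ref{GG}) becomes $pp'/(1-t_kq)$. Since $pp'/(\omega\omega')=q$, we obtain
\begin{equation}\label{K2}
\frac1{\omega\omega'}\sum_{k<m}\E\{\xi_k\xi_k'|\F_k\}\to\int_0^c\Big(\frac{2q}{1-tq}+\kappa_4q\Big)dt
=-2\log(1-cq)+\kappa_4cq
\end{equation}
in probability. So Lemma \ref{l:2} holds for $S_n=-\omega^{-1}\sum_{k<m}\xi_k$, with covariance (\ref{K2}).

Put $\varepsilon_k=g_k-p$ and $\delta_k=\xi_k+\varepsilon_k$. By (\ref{rank1}), the identities (\ref{step1}) and
(\ref{step2}) become
\[
L_{k+1}(z_k)-L_k(z_k)=\log(\omega-\delta_k),\qquad
L_{k+1}(z_{k+1})-L_{k+1}(z_k)=g_{k+1}/\omega+\Tr h_k(M_{k+1}).
\]
The proof of Proposition \ref{p:2}, with $\omega$ in place of $u$, gives $L_m^\circ(z_m)-S_n\to0$ in $L^1$. By (\ref{b2})
we may replace $z_m$ by $z$.

\smallskip
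\emph{Conclusion.} Define $T_j$ from $f(\theta)=\varphi(1+c+2\sqrt c\cos\theta)$. The computation leading to (\ref{Cheb})
turns (\ref{VSC}) into
\[
V_{SC}[\varphi]=\frac12\sum_{j\ge1}jT_j^2+\frac{\kappa_4}4T_1^2 .
\]
For $\varphi(\lambda)=\log(z-\lambda)$ we have $T_j=-2(\sqrt c/v)^j/j$, so the associated bilinear form equals
(\ref{K2}) on such functions. The approximation argument in the proof of Theorem \ref{t:1} finishes the proof. $\square$

\end{document}
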